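\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\reg}{\mathrm{reg}}
\renewcommand{\phi}{\varphi}

\title[Non-degeneracy and steepness]{Non-degeneracy and steepness of algebraically completely integrable systems}
\author{Claude}
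\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every non-resonant algebraic Hamiltonian of an algebraically completely integrable system of maximal variation satisfies the non-degeneracy conditions of Kolmogorov and Arnold, and is steep in the sense of Nekhoroshev away from a proper analytic subset. For arbitrary variation we show that at a very general point these conditions can only fail along the fibers of the period map.
\end{abstract}

\maketitle

Let $f:X\to B$ be an algebraically completely integrable system (see \cite{AvMV,DM} for background). By this we mean that $X$ and $B$ are smooth irreducible complex varieties of dimensions $2n$ and $n$, that $X$ is a fiberwise dense Zariski open subset of a smooth projective family $\overline X\to B$ of abelian varieties (possibly without a section), and that $X$ has an algebraic symplectic form $\sigma$ for which the fibers are Lagrangian and the Hamiltonian vector fields of functions on $B$ are translation invariant. We write $\phi$ for the period map of $\overline X\to B$, and say $f$ is \emph{of maximal variation} if $\phi$ is generically finite. An \emph{algebraic Hamiltonian} is a regular function $H$ on $B$. Since we may shrink $B$ and pass to \'etale covers, this includes every algebraic function of the first integrals.

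Assume that $f,\sigma,H$ are defined over $\R$ and that some real fiber has a compact connected component. This component is a Liouville torus, and near it $H$ is a real analytic function of action variables $I=(I_1,\ldots,I_n)$ ranging over a small ball $U_\R\subset B(\R)$. The actions extend to holomorphic coordinates on a simply connected neighborhood $U\subset B$ of $U_\R$. Let $\omega=\partial H/\partial I$ be the frequency map. We say $H$ is \emph{non-resonant} if the image of $\omega$ is not contained in a linear hyperplane, that it satisfies \emph{Kolmogorov's condition} if $\omega$ is generically a local isomorphism, and that it satisfies \emph{Arnold's (isoenergetic) condition} if the same is true of $(H,[\omega]):U\dashrightarrow\C\times\mathbb{P}^{n-1}$. The last two are the classical hypotheses for the persistence of invariant tori under perturbation \cite{AKN}. The hypothesis for the exponentially long stability of all perturbed orbits is \emph{steepness} \cite{Nek}. We only need the following criterion of Ilyashenko \cite{Ily} and Niederman \cite{Nie}: a real analytic function on a neighborhood of a closed ball is steep on the ball if it has no critical points and its restriction to every affine subspace has only isolated critical points.

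These conditions involve the derivatives of abelian integrals, and it is a long-standing problem to verify them for a given system. For systems of maximal variation we give a complete answer, which is purely algebraic:

\begin{thm}\label{main}
Let $f:X\to B$ be an algebraically completely integrable system of maximal variation and $H$ an algebraic Hamiltonian, as above. The following are equivalent:
\begin{enumerate}
\item On a very general fiber, the Hamiltonian vector field of $H$ is not tangent to a proper abelian subvariety.
\item $H$ is non-resonant.
\item $H$ satisfies Kolmogorov's condition.
\item $H$ satisfies Arnold's condition.
\item $H$ is steep near every point of $U_\R$ outside a proper closed analytic subset.
\end{enumerate}
In particular, if the very general fiber is simple, they hold for every nonconstant $H$.
\end{thm}

The assumption on the variation cannot be dropped (Example \ref{quartic}). Without it we can still say where the conditions fail. A \emph{critical curve} is a nonconstant holomorphic map $\gamma$ from a disk to $U$ for which there are a complex affine subspace $W$ of the action space and a linear function $\ell$ such that $\gamma$ lies in $W$ and consists of critical points of $(H-\ell)|_W$. A failure of any of (3), (4), (5) produces a critical curve through a general point (Lemma \ref{curves}).

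\begin{thm}\label{general}
Let $f:X\to B$ be any algebraically completely integrable system and $H$ an algebraic Hamiltonian, as above. Assume either that $H$ is non-resonant, or that $H$ is nonconstant and the very general fiber has endomorphism ring $\Z$. Then every critical curve through a very general point of $U$ is contracted by the period map.
\end{thm}

Earlier results treat one system at a time, or require a singular fiber of a prescribed kind. Kn\"orrer \cite{Kno} obtained Kolmogorov's condition from the behavior of the actions near singular fibers, in particular for the Neumann problem, and Zung \cite{Zun} extended this method to hyperbolic singularities in general. Horozov \cite{Hor} treated the spherical pendulum by a direct study of its abelian integrals. Less is known about steepness, which is usually deduced from some form of convexity, as Henrici and Kappeler \cite{HK} do for the periodic Toda lattice, or from a computation with finite jets of $H$. We know of no earlier criterion for steepness that applies to algebraically completely integrable systems in general. Our results do not cover systems whose complex fibers are only semiabelian, such as the spherical pendulum, and we do not estimate the steepness indices.

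Our proof uses no singular fibers. In its reliance on functional transcendence it is closest to the work of Andr\'e--Corvaja--Zannier \cite{ACZ} and Gao \cite{Gao} on the rank of the Betti map. The equations of a critical curve are algebraic on a frame bundle over $B$. Differentiating them along the Zariski closure of the curve shows that the frequency vector annihilates the infinitesimal monodromy orbit of the action vector, and this is impossible when the monodromy group is symplectic.

We begin with the Hodge-theoretic description of the actions. Let $\cV$ be the algebraic vector bundle with fibers $H_1(\overline X_b,\C)$, with its Gauss--Manin connection $\nabla$ and a polarization $\langle\,,\rangle$. Let $V$ be the space of flat sections over $U$, and let $F\subset \cV$ be the Hodge subbundle, so that $E=\cV/F\cong F^\vee$ is the bundle of invariant vector fields on the fibers. Taking Hamiltonian vector fields gives an isomorphism $\Omega^1_B\cong E$. Dually we get an algebraic isomorphism $\theta:T_B\to F$ such that the class of $\lambda\in\cV$ in $E$ corresponds to the covector $\langle\lambda,\theta\rangle$. If $\lambda$ is a flat integral section, we may represent it by cycles in the fibers of $X$. Up to sign $\langle\lambda,\theta\rangle$ is then the integral of $\sigma$ over these cycles, so it is closed. Thus $\nabla\theta=0$, and over $U$ we have
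\[\theta=ds\qquad\text{for a holomorphic map } s:U\to V.\]
The homology of the Liouville torus spans a subspace $\Lambda\subset V$ which maps isomorphically to $E$ at each point of $U$. The actions are the functions $\langle\lambda,s\rangle$ for $\lambda\in\Lambda$, and the frequency map is the unique map $\omega:U\to\Lambda$ with $dH=\langle\omega,\theta\rangle$. A curve $\gamma$ is therefore critical exactly when there are a subspace $K\subset\Lambda$ (the conormal space of $W$) and a vector $\lambda_0\in\Lambda$ (the differential of $\ell$) such that along $\gamma$
\begin{equation}\label{critical}
\omega\in\lambda_0+K,\qquad \langle\lambda,s\rangle\text{ is constant for all }\lambda\in K,\qquad H-\langle\lambda_0,s\rangle\text{ is constant}.
\end{equation}
The third condition follows from the first two.

Let $\kappa:T_B\to\Sym^2E\subset\operatorname{Hom}(F,E)$ be the derivative of the period map. Reducing $\nabla\theta=0$ modulo $F$ gives $\kappa(\xi)\theta(\eta)=\kappa(\eta)\theta(\xi)$. Hence there is a section $C$ of $\Sym^3E$, the cubic of Donagi and Markman \cite{DM}, with $\kappa(\xi)=C(\theta(\xi),\cdot,\cdot)$.

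Let $\g\subset\fsp(V)$ be the Lie algebra of the Zariski closure of the monodromy group. Replacing $B$ with a finite \'etale cover, to which we lift $U$, we assume this closure is connected. For an irreducible subvariety $Y\subset B$ and a smooth point of $Y$ in $U$, we similarly obtain $\g_Y\subset\g$ from the monodromy over $Y^\reg$. We will use the following standard facts.
\begin{itemize}
\item The algebra $\g_Y$ is defined over $\Q$ and semisimple \cite[4.2.9]{DelH}.
\item The Hodge decomposition $V\cong F\oplus E$ at the base point induces a grading $\g_Y=\g_Y^{-1}\oplus\g_Y^0\oplus\g_Y^1$, and $\kappa(T_Y)\subset\g_Y^{-1}$. Indeed, $\g_Y$ is the annihilator of its invariant tensors. By the theorem of the fixed part \cite{DelH} these form constant Hodge substructures, so they are preserved by the grading and killed by $\kappa(T_Y)$.
\item At a Hodge generic point of $Y^\reg$, the algebra $\g_Y$ is an ideal in the Lie algebra of the Mumford--Tate group \cite[Theorem 1]{And}. In particular, if $Y$ contains a Hodge generic point of $B$, then $\g_Y$ is an ideal of $\g$.
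\end{itemize}

The existence of the cubic is a strong restriction on $\g$. For compact hyperk\"ahler manifolds the monodromy has been studied by Varvak \cite{Var} using degenerations. As $B$ is arbitrary here, we give a pointwise argument.

\begin{lemma}\label{monodromy}
There is an orthogonal decomposition $V=V_0\oplus V_1\oplus\cdots\oplus V_m$ of complex variations of Hodge structures such that $\kappa$ acts by zero on $V_0$ and $\fsp(V_j)$ is an ideal of $\g$ for each $j\geq1$. The component $\kappa_j(\xi)\in\fsp(V_j)$ of $\kappa(\xi)$ vanishes whenever the component $\theta_j(\xi)\in V_j$ of $\theta(\xi)$ does, and $\kappa(\xi)=0$ if $\theta(\xi)\in V_0$.
\end{lemma}

\begin{proof}
Let $\g_1,\ldots,\g_m$ be the simple ideals of $\g$ in which the component of $\kappa$ is not identically zero, and work at a point where none of these components vanishes. Put $V_j=\g_jV$, and let $V_0$ be the subspace killed by $\g_1,\ldots,\g_m$. If two distinct ideals $\g_j,\g_k$ acted nontrivially on one irreducible summand of $V$, they would act on different tensor factors, so $\g_j^{-1}\g_k^{-1}V\neq0$. This is impossible because the grading of $V$ has only two steps. We therefore get an orthogonal decomposition, which is flat and compatible with the Hodge decomposition. Now $C(x,y,z)$ vanishes for $y,z$ in different summands or in $V_0$. By symmetry $C$ is a sum of nonzero cubics $C_j\in\Sym^3E_j$ for $j\geq1$, which proves the last assertion.

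It remains to show $\g_j=\fsp(V_j)$. Choose a Cartan subalgebra $\ft$ of $\g_j$ contained in $\g_j^0$. The space of cubics $c\in\Sym^3E_j$ with $c(x,\cdot,\cdot)\in\g_j^{-1}$ for all $x\in F_j$ is $\ft$-stable and contains $C_j$, so it contains a nonzero weight vector $c$. Choose weight vectors $x_1,x_2,x_3\in F_j$, of weights $-e_1,-e_2,-e_3$, with $c(x_1,x_2,x_3)=1$. The operators $N_i\in\g_j^{-1}$ defined by $\langle N_iy,z\rangle=c(x_i,y,z)$ for $y,z\in F_j$ are root vectors, with roots $e_1+e_2+e_3-e_i$. Let $M\in\g_j^1$ be the root vector opposite to $N_1$ in an $\mathfrak{sl}_2$-triple. Products of two elements of $\g^{-1}$ vanish, so $N_1MN_1=N_1$ and
\[N:=[[N_2,M],N_3]=N_2MN_3+N_3MN_2.\]
By the symmetry of $c$ we have $N_3x_1=N_1x_3$, and therefore
\[\langle N_2MN_3x_1,x_1\rangle=c(x_2,MN_1x_3,x_1)=\langle N_1MN_1x_3,x_2\rangle=\langle N_1x_3,x_2\rangle=1.\]
Exchanging the indices $2$ and $3$, we get $\langle Nx_1,x_1\rangle=2$. Thus $N$ is a nonzero element of $\g_j^{-1}$, and its weight $2e_1$ is a root.

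A root is twice a weight only in type $C_r$ (with $C_1=A_1$), so $\g_j\cong\fsp_{2r}$. Up to conjugacy, the only nontrivial grading of $\fsp_{2r}$ in degrees $-1,0,1$ is given by the coweight $(\frac12,\ldots,\frac12)$. The irreducible representation of highest weight $(l_1,\ldots,l_r)$ then has $1+\sum l_i$ steps. Hence $V_j$ is a sum of $k\geq1$ copies of the standard representation, and every weight of the image of $N_1$ has multiplicity $k$. On the other hand, $x\mapsto c(x,\cdot,\cdot)$ embeds $F_j/\ker c$ in $\g_j^{-1}$ with a shift of weights, so the weights of $F_j/\ker c$ have multiplicity one. The image of $N_1$ lies in $(F_j/\ker c)^\vee\subset E_j$, so $k=1$.
\end{proof}

We next introduce the frame bundle. The subbundles $\cV_j\subset\cV$ determined by the $V_j$ are algebraic, as $\nabla$ has regular singularities \cite{DelE}. Let $P$ be the variety of triples $(b,g,a)$, where $b\in B$, $a\in V$, and $g:\cV_b\to V$ is a symplectic isomorphism respecting the decomposition. It is a principal bundle over $B$ for the group $G=(\prod_j\Sp(V_j))\ltimes V$ of affine transformations of $V$. For $x\in\operatorname{Lie}G$ we write $x\cdot a$ for the infinitesimal affine action. Let $\Omega$ be the algebraic $\operatorname{Lie}G$-valued one-form on $P$ whose linear part is $(\nabla g)g^{-1}$ and whose translation part is determined by
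\begin{equation}\label{connection}
da=g\theta+\Omega\cdot a.
\end{equation}
A local flat frame $g$ together with a primitive $a$ of $g\theta$ is a section of $P$ on which $\Omega$ vanishes. In the resulting trivialization, $\Omega$ is the Maurer--Cartan form $dk\,k^{-1}$ of $G$. Thus $\Omega$ is a flat connection, and $d\Omega=\frac12[\Omega,\Omega]$. Over $U$ we use the horizontal section given by the tautological flat frame and $a=s$.

Given a nonconstant holomorphic map $\gamma$ from a disk to $U$, let $\tilde\gamma$ be its lift to this section, and let $Y\subset B$ and $Z\subset P$ be the Zariski closures of $\gamma$ and $\tilde\gamma$. Both are irreducible. Taking a general point of $\tilde\gamma$ as base point, let $\tilde\g_Y\subset\operatorname{Lie}G$ be the Lie algebra of the Zariski closure of the monodromy of $P$ over $Y^\reg$. Its linear part is $\g_Y$. The next lemma and its proof are taken from the differential approach to the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo. We need this form of it, rather than the resulting bound on $\dim Z$.

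\begin{lemma}[{cf. \cite{BCFN}}]\label{AS}
For general $z\in Z$ the subspace $\h=\Omega(T_zZ)$ is independent of $z$. It is a Lie subalgebra containing $[\tilde\g_Y,\tilde\g_Y]$.
\end{lemma}

\begin{proof}
Let $Z^\circ\subset Z$ be a smooth dense Zariski open subset lying over $Y^\reg$ on which $\Omega|_{TZ}$ has constant rank. Near a general point of $\tilde\gamma$, extend its velocity to a vector field $\xi$ on $Z^\circ$ with $\Omega(\xi)=0$. Then $L_\xi\Omega=\iota_\xi d\Omega=0$, so $\Omega(T_zZ)$ is constant along $\tilde\gamma$. As it depends algebraically on $z$, it is constant on $Z^\circ$. The form $d\Omega$ then also takes values in $\h$, so $\h$ is a subalgebra.

A loop in $Z^\circ$ can be written $k(t)p(t)$, where $p(t)$ is a horizontal path in $P$, $k(0)=1$, and $\dot k k^{-1}\in\h$. Its monodromy therefore lies in the connected analytic subgroup with Lie algebra $\h$. The image of $\pi_1(Z^\circ)$ has finite index in $\pi_1(Y^\reg)$, so $\tilde\g_Y$ lies in the algebraic hull of $\h$. The derived algebra of this hull is $[\h,\h]$ by \cite[Corollary 7.9]{Bor}.
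\end{proof}

\begin{prop}\label{key}
Let $\gamma$ and $Y$ be as above, and suppose $\fsp(V_j)\subset\g_Y$ for some $j\geq1$. Then the component $s_j$ of $s$ is not constant along $\gamma$. If moreover $\gamma$ is a critical curve, then the component $\omega_j$ of $\omega$ vanishes along $\gamma$.
\end{prop}

\begin{proof}
By Levi's theorem, $\fsp(V_j)$ lifts to a subalgebra $\fs\subset\tilde\g_Y$, and $\fs\subset\h$ by Lemma \ref{AS}. Being semisimple, $\fs$ fixes some point $o\in V$. Since $\fsp(V_j)v=V_j$ for every nonzero $v\in V_j$, we have
\begin{equation}\label{orbit}
\fs\cdot a=V_j\quad\text{if }a_j\neq o_j,\qquad \fs\cdot a=0\quad\text{if }a_j=o_j.
\end{equation}

Suppose $s_j$ is constant along $\gamma$. Then $a_j$ is constant on $Z$. At a general point $(b,g,a)\in Z$, equation \eqref{connection} shows that
\[(\h\cdot a)_j=g\theta_j(T_bY)\subset gF_j.\]
This is a proper subspace of $V_j$, so $\fs\cdot a=0$ by \eqref{orbit}. For $x\in\fs$ with linear part $\bar x$ and for $y\in\h$ we then have $[x,y]\cdot a=\bar x(y\cdot a)$. Thus $(\h\cdot a)_j$ is stable under $\fsp(V_j)$, and must be zero. It follows that $\theta_j$ vanishes on $Y^\reg$, and so does $\kappa_j$ by Lemma \ref{monodromy}. But then $F_j$ is flat over $Y^\reg$, which contradicts $\fsp(V_j)\subset\g_Y$.

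Now let $\gamma$ be critical. On the Zariski open subset of $P$ where $gF_b\cap\Lambda=0$, the equation
\[dH=\langle\omega,g\theta\rangle\]
defines a regular $\Lambda$-valued function $\omega$, which restricts to the frequency map on our horizontal section. The conditions \eqref{critical}, with $a$ in place of $s$, are therefore algebraic, and so they hold on $Z$. Differentiating them along $Z$ gives
\[dH=\langle\lambda_0,da\rangle=\langle\omega,da\rangle.\]
Comparing the last two equations with \eqref{connection}, we find that $\langle\omega,\Omega\cdot a\rangle$ vanishes on $TZ$. Hence $\langle\omega,\fs\cdot a\rangle=0$ on $Z$ wherever $\omega$ is defined, and in particular along $\tilde\gamma$. By the first part, $s_j\neq o_j$ at a general point of $\gamma$. So $\omega$ is orthogonal to $V_j$ there by \eqref{orbit}, which means $\omega_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
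We first check that $\omega_j$ is not identically zero on $U$ for any $j\geq1$. The projection $\Lambda\to V_j$ is nonzero, as $\Lambda$ surjects onto $E$, so this is clear if $H$ is non-resonant. In the other case, consider the center of the algebra $\End(V)^\g$. It is defined over $\Q$ and graded by Hodge type, and it has no nonzero nilpotent elements. It is therefore of type $(0,0)$, and is spanned by endomorphisms of the fiber. Since it contains the projection onto $V_j$, we get $V=V_j$, and $\omega_j=\omega$ is not identically zero because $H$ is nonconstant.

Let $\gamma$ be a critical curve through a Hodge generic point at which $\omega_1,\ldots,\omega_m$ are all nonzero. Then $\g_Y$ is an ideal of $\g$, and by Proposition \ref{key} it contains none of the simple ideals $\fsp(V_j)$ with $j\geq1$. Its projection to each of them is thus zero. As $\kappa(T_Y)\subset\g_Y$, every $\kappa_j$ vanishes along $\gamma$, and $\phi$ is constant on $\gamma$.
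\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start by relating the three classical conditions to critical curves. This step does not use the assumption on the variation.

\begin{lemma}\label{curves}
Let $b\in U$ be a point with $\omega(b)\neq0$. If no critical curve with $K=0$ passes through $b$, then $H$ satisfies Kolmogorov's condition. If no critical curve with $\lambda_0=0$ passes through $b$, then $H$ satisfies Arnold's condition and is steep near every point of $U_\R$ outside a proper closed analytic subset.
\end{lemma}

\begin{proof}
If Kolmogorov's condition fails, the fiber of $\omega$ through $b$ has positive dimension at $b$, by semicontinuity. Any curve in it is critical with $K=0$. Likewise, if Arnold's condition fails, there is a curve through $b$ on which $H$ is constant and $\omega$ is a nonzero multiple of $\lambda=\omega(b)$. Since $dH=\langle\omega,ds\rangle$, the function $\langle\lambda,s\rangle$ is constant on this curve, so it is critical with $K=\C\lambda$ and $\lambda_0=0$.

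For steepness, let $\mathrm{Gr}$ be the compact manifold of all subspaces $K\subset\Lambda$, and consider the analytic set
\[\{(p',p,K)\in U\times U\times\mathrm{Gr}\ :\ \omega(p')\in K,\ \langle K,s(p')-s(p)\rangle=0\}.\]
The points at which its projection $(p',p,K)\mapsto(p,K)$ has a fiber of positive local dimension form a closed analytic subset. Intersect this subset with the diagonal $p'=p$ and project to $U$. By the proper mapping theorem we obtain a closed analytic subset $\Delta\subset U$, which consists of the points lying on a critical curve with $\lambda_0=0$. The analytic set $\Delta\cup\omega^{-1}(0)$ does not contain $b$, so it does not contain $U_\R$. Outside it, $H$ has no critical points and its restrictions to affine subspaces have isolated critical points. The criterion of Ilyashenko and Niederman applies.
\end{proof}

Since $f$ is of maximal variation, $\kappa$ is injective at a general point. By Lemma \ref{monodromy} we have $V_0=0$ and $\g=\bigoplus_{j\geq1}\fsp(V_j)$. We claim each $V_j$ is defined over $\Q$. The map $(s_k)_{k\neq j}$ has constant rank less than $n$, so through a Hodge generic point where $\kappa$ is injective there is a curve $\gamma$ on which it is constant. The ideal $\g_Y$ is nonzero, because it contains $\kappa(T_Y)$. By Proposition \ref{key} it does not contain $\fsp(V_k)$ for $k\neq j$. Hence $\g_Y=\fsp(V_j)$, and $V_j=\g_YV$ is defined over $\Q$.

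At a Hodge generic point every rational Hodge substructure of $V$ is stable under $\g$. The abelian subvarieties of the fiber therefore correspond exactly to the sums of some of the $V_j$. Let $u_j$ be the component in $E_j$ of the Hamiltonian vector field of $H$. We conclude that (1) holds if and only if no $u_j$ vanishes identically.

Assume (1). As $\omega_j$ lifts $u_j$, no $\omega_j$ vanishes identically. By the second paragraph of the proof of Theorem \ref{general}, any critical curve through a very general point is contracted by $\phi$. Since $\phi$ is generically finite there is no such curve, and Lemma \ref{curves} gives (3), (4) and (5).

If $H$ is resonant, it is constant on the lines in some real direction of the action space, and so is $\omega$. This is incompatible with each of (3), (4) and (5), so each of them implies (2). Finally, assume (2). At a very general point of $U_\R$ the frequencies are linearly independent over $\Q$, so a trajectory is dense in its Liouville torus. This torus is totally real of dimension $n$, hence Zariski dense in the fiber. No $u_j$ vanishes at such a point, and (1) follows.
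\end{proof}

\begin{eg}\label{quartic}
Consider two uncoupled quartic oscillators $h_i=p_i^2+q_i^4$. Each fiber with $h_1h_2\neq0$ is an open subset of the square of the elliptic curve $\C/\Z[\sqrt{-1}]$, so the period map is constant. The actions $I_i$ are constant multiples of $h_i^{3/4}$, and are regular functions on an \'etale cover of the base. Thus $I_1^2/I_2$ and $I_1/I_2$ are non-resonant algebraic Hamiltonians. The first has constant frequencies along rays, so it violates Kolmogorov's condition. The second satisfies Kolmogorov's condition but is constant along rays, so it is nowhere steep.
\end{eg}

We end with three consequences. The first concerns systems with a scaling symmetry, which are never of maximal variation. If the scaling accounts for all of the lost variation, the two degrees of homogeneity in Example \ref{quartic} are the only exceptions.

\begin{cor}\label{homogeneous}
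In the situation of Theorem \ref{general}, suppose $\C^*$ acts algebraically and compatibly on $X$ and $B$, with $t^*\sigma=t^w\sigma$ for some $w\neq0$ and $t^*H=t^dH$. Assume $\phi$ has generic rank $n-1$. Then $H$ satisfies Kolmogorov's condition if and only if $d\neq w$, and Arnold's condition if and only if $d\neq0$. If $d\neq0$, then $H$ is steep near every point of $U_\R$ outside a proper closed analytic subset.
\end{cor}

\begin{proof}
For $t$ near $1$ we have $t^*ds=t^wds$, so the action on $B$ is nontrivial. The orbits are contracted by $\phi$, so near a general point they are its fibers. We also have $H(tb)=t^dH(b)$ and $\omega(tb)=t^{d-w}\omega(b)$, which proves the necessity of the two conditions. Conversely, by Theorem \ref{general} a critical curve through a very general point lies in an orbit. If $K=0$ then $\omega$ is constant on it, so $d=w$. If $\lambda_0=0$ then $H$ is constant on it, so $d=0$. Now apply Lemma \ref{curves}.
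\end{proof}

The Neumann system describes a point on the sphere $S^n\subset\R^{n+1}$ moving in a potential $\frac12\sum a_iq_i^2$, where $a_0,\ldots,a_n$ are distinct. For the energy, Kolmogorov's condition goes back to \cite{Kno}.

\begin{cor}\label{neumann}
For every $n$, every nonconstant real algebraic function of the standard commuting integrals of the Neumann system satisfies conditions (3), (4) and (5) of Theorem \ref{main} near a general Liouville torus. In particular the energy is steep on an open set of tori of full measure.
\end{cor}

\begin{proof}
By \cite[Chapter IIIa]{Mum} the system is algebraically completely integrable over a dense open subset of the space of monic polynomials $R$ of degree $n$, and the fiber over $R$ is isogenous to the Jacobian of
\[y^2=R(x)\prod_{i=0}^n(x-a_i).\]
The branch points $\infty,a_0,a_1$ are fixed, so only finitely many $R$ give the same curve. By Torelli's theorem the variation is maximal. When one root of $R$ moves and the others are fixed, the monodromy is Zariski dense in $\Sp_{2n}$ \cite[Theorem 10.1.16]{KS}. The very general fiber is therefore simple.
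\end{proof}

In the compact case, maximal variation is supplied by a theorem of Bakker \cite{Bak}: a Lagrangian fibration of an irreducible hyperk\"ahler manifold which is not isotrivial has a generically finite period map.

\begin{cor}\label{hk}
Let $X\to B$ be a non-isotrivial Lagrangian fibration of a projective irreducible hyperk\"ahler manifold. Suppose the fibration and the symplectic form are defined over $\R$ and $X(\R)\neq\emptyset$. Then every nonconstant $H\in\R(B)$ satisfies conditions (3), (4) and (5) of Theorem \ref{main} near a general Liouville torus.
\end{cor}

\begin{proof}
Restrict to a dense open subset of $B$ over which the fibration is smooth and $H$ is regular. By Bakker's theorem, Theorem \ref{main} applies. In the notation of its proof, the sum of the $V_j$ for which $u_j$ vanishes identically is a rational subvariation. It descends to this open subset because $H$ does, and it is a proper subvariation because $H$ is nonconstant. The variation is irreducible by a result of Voisin \cite[Lemma 5.5]{Voi}, so the sum is zero and (1) holds.
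\end{proof}

\end{document}
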